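\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\fR{\mathbf{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\rF{\mathscr{F}}
\newcommand\eps{\varepsilon}
\newcommand\pn[1]{[\![#1]\!]}

\begin{document}

\title[A regularity criterion for degenerate SPDEs]
{A necessary and sufficient condition for the $L_q(L_p)$-regularity of second-order stochastic partial differential equations with unbounded and fully degenerate coefficients}
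\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much regularity is gained by solutions of
$$
du=(a^{ij}(\omega,t)u_{x^ix^j}+f)\,dt+(\sigma^{ik}(\omega,t)u_{x^i}+g^k)\,dw^k_t,\quad t\le\tau,
$$
when the coefficients are predictable, $a$ and $|\sigma|^2$ are locally integrable, and $\alpha:=a-\frac12\sigma\sigma^*\ge0$. Let $\delta(\omega,t)\geq0$ be any locally integrable predictable weight and let $\phi$ be any real L\'evy symbol, such as $|\xi|^{2\kappa}$ with $0<\kappa\le1$. We prove that the estimate
$$
\bE\int_0^\tau\|\phi(D)u\|^q_{H^\gamma_p}\delta\,dt
\le N\,\bE\int_0^\tau\Big(\|f-\sigma^{ik}g^k_{x^i}\|^q_{H^\gamma_p}\delta^{1-q}
+\|\phi(D)^{1/2}g\|^q_{H^\gamma_p(l_2)}\delta^{1-q/2}\Big)dt,
$$
where $u(0)=0$ and either $p\ge2$, $q>2$ or $p=q=2$, holds if and only if
$$
\phi(\xi)\,\bE\Big[\int_{t\wedge\tau}^\tau \exp\Big(-\int_t^s\alpha^{ij}(\theta)\xi^i\xi^j\,d\theta\Big)\delta(s)\,ds\,\Big|\,\rF_t\Big]
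$$
is bounded. The matrix $\alpha$ may be singular at every time. The constants are independent of the dimension, and initial data, Muckenhoupt weights and moments of all orders are included. The theorem of I.~Kim and K.-H.~Kim is the case where $p=q$, $\phi=|\xi|^2$, and $\delta$ is the smallest eigenvalue of $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

A diffusion can smooth in every direction although it is degenerate at every instant. The standard example is Kolmogorov's equation $u_t=u_{vv}+vu_x+f$. In coordinates moving with the transport it becomes
$$
u_t=(D_v+tD_x)^2u+f .
$$
The coefficients now depend only on $t$, and their matrix always has rank one. Still, $u$ has $2/3$ of an $x$-derivative more than $f$ in $L_p$. The gain comes from the time integral of the matrix, and no pointwise ellipticity bound detects it.

This article is concerned with the stochastic partial differential equation (SPDE)
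\begin{equation}\label{main eqn}
du=(a^{ij}(t)u_{x^ix^j}+f)\,dt+(\sigma^{ik}(t)u_{x^i}+g^k)\,dw^k_t,\quad 0<t\le\tau;\quad u(0)=u_0
\end{equation}
on $\fR^d$. The coefficients are random, measurable in time and possibly unbounded, and
$$
\alpha^{ij}(t):=a^{ij}(t)-\tfrac12\sigma^{ik}(t)\sigma^{jk}(t)
$$
is only required to be nonnegative definite. Its smallest eigenvalue is denoted by $\lambda(t)$.

The classical theory of degenerate SPDEs \cite{KR,GGK} gives solvability in Sobolev spaces with no gain of derivatives. I.~Kim and K.-H.~Kim \cite{KK}, following their deterministic work \cite{KK18}, proved for $p\ge2$ that
\begin{equation}\label{KK est}
\begin{split}
\bE\int_0^\tau\|u_{xx}\|_{H^\gamma_p}^p\lambda\,dt\le N(d,p)\,\bE\Big(&\|u_0\|^p_{B_{p,p}^{\gamma+2-2/p}}+\int_0^\tau\|f\|^p_{H^\gamma_p}\lambda^{1-p}dt\\
&+\int_0^\tau\|g_x\|^p_{H^\gamma_p(l_2)}(|\sigma|^p\lambda^{1-p}+\lambda^{1-p/2})\,dt\Big).
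\end{split}
\end{equation}
For deterministic equations with $u_0=0$, this was extended to $L_q(L_p)$-norms, Muckenhoupt weights and lower-order terms in \cite{K}, and to coefficients that are not integrable at the ends of the time interval in \cite{KK26}. All these second-derivative estimates rest on a pointwise lower bound for $\alpha$, and they are empty if $\lambda\equiv0$.

Sharp fractional gains, on the other hand, are known for operators of Kolmogorov type. See \cite{Bo,CZ,CZ2,NZ,AN} for deterministic equations and \cite{ZZ} for stochastic kinetic equations in Besov spaces. These results use the particular structure of the operator. Estimates for heat and Kolmogorov operators are also known to survive the addition of a time-dependent diffusion \cite{KP,MMP}.

We ask for which weights $\delta$ and operators $\phi(D)$ an estimate like \eqref{KK est} holds with $\delta$ in place of $\lambda$ and $\phi(D)u$ in place of $u_{xx}$. Theorem \ref{main thm} answers this for all real L\'evy symbols $\phi$, in terms of one number $\Lambda_*$ defined in \eqref{Lambda}. It goes beyond the results above in the following respects.
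\begin{enumerate}
\item The condition $\Lambda_*<\infty$ is necessary and sufficient, and the best constant in front of $f$ is comparable to $\Lambda_*$.
\item The matrix $\alpha$ may be singular for all $(\omega,t)$. No upper bound, smoothness or algebraic structure is assumed.
\item The condition is one on conditional means. It can hold although the deterministic estimate fails for almost every path of the coefficients (Example \ref{ex wiener}).
\item The exponents in $x$, $t$ and $\omega$ may differ, Muckenhoupt weights are allowed, and the constants do not depend on $d$. This improves \eqref{KK est} even when $\phi=|\xi|^2$ and $\delta=\lambda$.
\end{enumerate}
As in \cite{KK}, our coefficients are independent of $x$ and locally integrable. We do not address the well-posedness questions of \cite{KK26}.

The main step of the proof is to add and subtract an artificial viscosity $\eps\delta\,\phi(D)u$. The error this creates is bounded in every $L_q(L_p)$ uniformly in $\eps$, and it is $O(\eps)$ in $L_2$ if $\Lambda_*<\infty$. By interpolation it is small in $L_q(L_p)$, so it can be absorbed. Transferring smallness from $L_2$ to $L_p$ by interpolation is an old device in other contexts \cite{Me,Fa}. Our remaining tools are borrowed. Removing a diffusion by a random translation is Krylov's idea \cite{Kr99,KP}, the time change comes from \cite{KK18,KK}, and the reduction to an equation without noise is used in \cite{Kr99,PV}.

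Section \ref{sec main} contains the main theorem and examples. Section \ref{sec det} proves the criterion for equations without noise, Section \ref{sec add} deals with additive noise, and Section \ref{sec proof} completes the proof.

The following notation is used throughout.
\begin{itemize}
\item Repeated indices $i,j\in\{1,\dots,d\}$ and $k\in\{1,2,\dots\}$ are summed. Coefficients are real, while data and solutions may be complex.
\item $T_yh=h(\cdot+y)$, $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$, and $q'=q/(q-1)$.
\item $H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p(\fR^d)$, $H^\gamma_p(l_2)$ is its $l_2$-valued version, $B^\gamma_{p,q}$ is the Besov space, and $\|\cdot\|_p$ is the norm of $L_p$ or $L_p(l_2)$.
\item For a Borel function $\rho:\fR\to(0,\infty)$ and $q>1$, $[\rho]_{A_q}=\sup_I\langle\rho\rangle_I\langle\rho^{1-q'}\rangle_I^{q-1}$, where $\langle\cdot\rangle_I$ is the mean over a bounded interval $I$.
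\item We put $0\cdot\infty=0$, $0^0=1$, and $0^{-c}=\infty$ for $c>0$. A constant $N(\cdots)$ depends on the listed parameters only.
\end{itemize}

\section{Setting and main results}\label{sec main}

We work on a probability space $(\Omega,\rF,P)$ with a filtration $\rF_t$ satisfying the usual conditions and with predictable $\sigma$-algebra $\cP$. The $w^k$ are independent $\rF_t$-Wiener processes, and $\tau$ is a stopping time, which may be infinite.

\begin{assumption}\label{as coef}
The processes $a^{ij}=a^{ji}$, $\sigma^{ik}$ and $\delta\ge0$ are predictable, $\sigma^i$ is $l_2$-valued, $(\alpha^{ij})\geq 0$, and almost surely
$$
\int_0^t\big(|a^{ij}(s)|+|\sigma^i(s)|^2_{l_2}+\delta(s)\big)ds<\infty\qquad\text{for all } t,i,j.
$$
\end{assumption}

No relation between $\delta$ and $\alpha$ is assumed. Set
$$
\beta(t)=\int_0^t\delta(s)\,ds,\qquad \Gamma_{s,t}(\xi)=\int_s^t\alpha^{ij}(\theta)\xi^i\xi^j\,d\theta .
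$$

By a \emph{L\'evy symbol} we mean a function $\phi\not\equiv0$ of the form
$$
\phi(\xi)=c+Q^{ij}\xi^i\xi^j+\int_{\fR^d}(1-\cos\xi\cdot y)\,n(dy),
$$
where $c\ge0$, $Q\ge0$, and $n$ is a measure with $\int(1\wedge|y|^2)\,n(dy)<\infty$. Examples are $|\Pi\xi|^{2\kappa}$, $(1+|\xi|^2)^\kappa$, $\log(e+|\xi|^2)$ and their sums, where $0<\kappa\le1$ and $\Pi\ne0$ is a matrix. We fix $\phi$ and write
$$
L=\phi(D),\qquad S_t=e^{-tL}.
$$
We recall some standard facts (see \cite{Ja}). The operator $S_t$ is convolution with a symmetric measure of mass at most one, and $\sqrt\phi$ is again a L\'evy symbol. The zero set of $\phi$ is empty or a proper closed subgroup, so $\phi>0$ a.e. By Taylor's formula, $L$ maps $H^{\gamma+2}_p$ boundedly into $H^\gamma_p$ and maps Schwartz functions into $L_1$.

In particular, $Lh$ and $L^{1/2}h$ are defined in $H^{\gamma-2}_p$ for $h\in H^\gamma_p$. The $H^\gamma_p$-norm of a distribution outside $H^\gamma_p$ is taken to be $\infty$. This extended norm is lower semicontinuous on $H_p^{\gamma-2}$ and is not increased by mollification.

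The quantity that governs the regularity is
\begin{equation}\label{Lambda}
\Lambda_*:=\sup_{\xi:\,\phi(\xi)>0}\ \sup_{t\ge0}\ \phi(\xi)\,
\Big\|\,\bE\Big[\int_{t\wedge\tau}^\tau e^{-\Gamma_{t,s}(\xi)}\delta(s)\,ds\,\Big|\,\rF_t\Big]\Big\|_{L_\infty(\Omega)} .
\end{equation}
The conditional expectation is the mean remaining lifetime of the frequency $\xi$, measured by the clock $\beta$.

\begin{assumption}\label{as exp}
We have $\gamma\in\fR$, $r\in(0,\infty)$, $K\in[1,\infty)$, and one of the following:
\begin{enumerate}[(a)]
\item $p\in[2,\infty)$, $q\in(2,\infty)$, and $[\rho]_{A_{q/2}}\le K$;
\item $p=q=2$ and $\rho\equiv1$;
\item $p,q\in(1,\infty)$, $[\rho]_{A_q}\le K$, and only data with $g=0$ are considered.
\end{enumerate}
\end{assumption}

In each case $[\rho]_{A_q}\le K$. Put $\bar\rho(t)=\rho(\beta(t))$. For a predictable $m$ with values in $[0,\infty]$ and for $\Lambda>0$, define
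\begin{gather*}
\|h\|_{\bH^\gamma_{p,q,r}(\tau,m)}=\Big(\bE\Big(\int_0^\tau\|h(t)\|^q_{H^\gamma_p}\,m(t)\,dt\Big)^{r/q}\Big)^{1/r},\\
[u_0]_\Lambda=\Big(\int_0^\infty\|LS_{s/\Lambda}u_0\|^q_{H^\gamma_p}\,\rho(s)\,ds\Big)^{1/q}.
\end{gather*}
The first symbol is also used for $l_2$-valued $h$. If $\phi=|\xi|^{2\kappa}$ and $\rho\equiv1$, the semigroup description of real interpolation spaces \cite[1.14.5]{Tr} gives
\begin{equation}\label{besov}
[u_0]_\Lambda\le N\Lambda^{1/q}\|u_0\|_{B_{p,q}^{\gamma+2\kappa(1-1/q)}}.
\end{equation}

\begin{definition}
The data $(u_0,f,g)$ are \emph{admissible} if $u_0$ is $\rF_0$-measurable and $H^\gamma_p$-valued, the processes $g$ and
$$
\bar f:=f-\sigma^{ik}g^k_{x^i}
$$
are predictable with values in $H^\gamma_p(l_2)$ and $H^\gamma_p$ respectively, and
$$
\int_0^{t\wedge\tau}\big(\|\bar f\|_{H^\gamma_p}+\|g\|^2_{H^\gamma_p(l_2)}\big)ds<\infty\quad\text{for all $t$ (a.s.)}.
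$$
They are \emph{smooth} if this holds for every $\gamma$. A \emph{solution} is a continuous adapted $H^\gamma_p$-valued process such that, for each test function in $C_c^\infty(\fR^d)$, the tested integral form of the equation holds for all finite $t\le\tau$ (a.s.).
\end{definition}

We can now state the criterion.

\begin{theorem}\label{main thm}
Let Assumptions \ref{as coef} and \ref{as exp} hold, and let $\phi$ be a L\'evy symbol.
\begin{enumerate}[(i)]
\item For all admissible data, \eqref{main eqn} has a unique solution $u$, and
\begin{equation}\label{sup est}
\bE\sup_{t\le\tau}\|u\|^r_{H^\gamma_p}\le N(p,r)\,\bE\Big(\|u_0\|_{H^\gamma_p}+\int_0^\tau\|\bar f\|_{H^\gamma_p}dt+\Big(\int_0^\tau\|g\|^2_{H^\gamma_p(l_2)}dt\Big)^{1/2}\Big)^r .
\end{equation}
\item If $\Lambda_*\le\Lambda$ for some $\Lambda\in(0,\infty)$, then
\begin{equation}\label{main est}
\begin{split}
\|Lu\|_{\bH^\gamma_{p,q,r}(\tau,\bar\rho\delta)}\le N\Big(&\big(\bE[u_0]_\Lambda^r\big)^{1/r}+\Lambda\|\bar f\|_{\bH^\gamma_{p,q,r}(\tau,\bar\rho\delta^{1-q})}\\
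&+\Lambda^{1/2}\|L^{1/2}g\|_{\bH^\gamma_{p,q,r}(\tau,\bar\rho\delta^{1-q/2})}\Big),
\end{split}
\end{equation}
where $N=N(p,q,r,K)$.
\item Conversely, let $C\in(0,\infty)$ and suppose that
$$
\|Lu\|_{\bH^\gamma_{p,q,r}(\tau,\bar\rho\delta)}\le C\|f\|_{\bH^\gamma_{p,q,r}(\tau,\bar\rho\delta^{1-q})}
$$
for all admissible data with $u_0=0$ and $g=0$. Then $\Lambda_*\le N(q,r,K)\,C$.
\end{enumerate}
\end{theorem}

Thus the estimate for one choice of $(\gamma,p,q,r,\rho)$ implies it for all the others. For two full derivatives, $\Lambda_*$ can be computed exactly.

\begin{corollary}\label{cor}
Let $\phi=|\xi|^2$. Then $\Lambda_*$ is the least $\Lambda\geq0$ such that $\delta\le\Lambda\lambda$ for a.e.\ $(\omega,t)$ with $t<\tau$, and it is infinite if there is no such $\Lambda$. For $\delta=\lambda$, estimate \eqref{main est} holds with $\Lambda=1$ and with $u_{xx}$, $g_x$ in place of $Lu$, $L^{1/2}g$. If these arrays are given their Euclidean norms, the constant still depends only on $p,q,r,K$.
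\end{corollary}

Both statements are proved in Section \ref{sec proof}.

\begin{remark}
Take $p=q=r\geq2$, $\rho\equiv1$ and a bounded $\tau$. Since $\|\bar f\|_{H^\gamma_p}\le\|f\|_{H^\gamma_p}+N|\sigma|\|g_x\|_{H^\gamma_p(l_2)}$, the corollary and \eqref{besov} give \eqref{KK est}. Together with \eqref{sup est} and H\"older's inequality, this is the main theorem of \cite{KK}. The corollary also shows that $\lambda$ is, up to a constant, the largest weight for which two derivatives are gained.
\end{remark}

\begin{example}\label{ex kin}
Let $\phi=|\Pi\xi|^{2\kappa}$ with $0<\kappa\le1$, and suppose that
\begin{equation}\label{averaged}
\Gamma_{t,s}(\xi)\ge c\,(\beta(s)-\beta(t))^{1/\kappa}|\Pi\xi|^2,\qquad t<s\le\tau,
\end{equation}
for some $c>0$. Then $\Lambda_*\le c^{-\kappa}\int_0^\infty\exp(-h^{1/\kappa})\,dh\le c^{-\kappa}$. If $\alpha,\delta,\tau$ are not random, \eqref{averaged} is also necessary. Indeed, in that case
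$$
R^{2\kappa}|\Pi\xi|^{2\kappa}e^{-R^2\Gamma_{t,s}(\xi)}(\beta(s)-\beta(t))\le\Lambda_*
$$
for every $R>0$, and it remains to maximize over $R$.

As an application, consider on $\fR^n_x\times\fR^n_v$ the kinetic equation
$$
du=(a^{ij}(t)u_{v^iv^j}+v^iu_{x^i}+f)\,dt+(\sigma^{ik}(t)u_{v^i}+g^k)\,dw^k_t,\qquad u(0)=0,
$$
with random, possibly unbounded coefficients such that $\alpha\ge I$. The function $u(t,x-tv,v)$ solves an equation of the form \eqref{main eqn}, for which
$$
\Gamma_{t,s}(\xi,\eta)\ge\int_t^s|\eta+\theta\xi|^2d\theta\ge\tfrac1{12}(s-t)^3|\xi|^2 .
$$
The substitution preserves $L_p$-norms and commutes with $|D_x|=(-\Delta_x)^{1/2}$. Hence, with all norms taken in $\bH^0_{p,q,r}(\tau,\rho)$,
$$
\big\||D_x|^{2/3}u\big\|\le N(p,q,r,K)\Big(\|f-\sigma^{ik}g^k_{v^i}\|+\big\||D_x|^{1/3}g\big\|\Big).
$$
\end{example}

\begin{example}\label{ex wiener}
Let $d=2$, $\delta=1$, $\tau=1\wedge\inf\{t:|w^1_t|=1\}$, and
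$$
du=\big((D_1+w^1_tD_2)^2u+f\big)dt+g^k\,dw^k_t,\qquad u(0)=0 .
$$
Here $\lambda\equiv0$. If $|\xi^1|\ge2|\xi^2|$, then $\Gamma_{t,s}(\xi)\ge(s-t)|\xi|^2/5$ for $t<s\le\tau$, so the integral in \eqref{Lambda} is at most $1\wedge5|\xi|^{-2}$. Otherwise $|\xi^2|\ge|\xi|/\sqrt5$, and the Cameron--Martin formula \cite[Ch.~XI, \S1]{RY} gives
$$
\bE\big[e^{-\Gamma_{t,s}(\xi)}\,\big|\,\rF_t\big]\le\big(\cosh(\sqrt2\,|\xi^2|(s-t))\big)^{-1/2},
$$
whose integral over $s>t$ is at most $2/|\xi^2|$. Therefore $\Lambda_*\le1+2\sqrt5$ for $\phi=(1+|\xi|^2)^{1/2}$, and
$$
\|u\|_{\bH^{\gamma+1}_{p,q,r}(\tau,\rho)}\le N\Big(\|f\|_{\bH^{\gamma}_{p,q,r}(\tau,\rho)}+\|g\|_{\bH^{\gamma+1/2}_{p,q,r}(\tau,\rho)}\Big).
$$

The gain of one derivative is optimal. For $t=0$, $\xi=(0,R)$ and large $R$, Brownian scaling shows that the expectation in \eqref{Lambda} is at least $c/R$.

Moreover, this gain cannot be obtained path by path. Scaling and Blumenthal's zero-one law give $\liminf_{h\downarrow0}h^{-2}\int_0^h|w^1_s|^2ds=0$ a.s. Freeze such a path and take $R=(\int_0^h|w^1_s|^2ds)^{-1/2}$. For the resulting deterministic equation, $\Lambda_*\ge\sup_{h<\tau}Rh/e=\infty$, so the estimate fails by Theorem \ref{main thm}(iii).
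\end{example}

\begin{example}
Let $\alpha(t)=e^{-1/t}I$ and $\tau=\delta=1$. Then $\Gamma_{t,t+h}(\xi)\ge e^{-3/h}|\xi|^2$, so for $|\xi|>1$ the integral in \eqref{Lambda} is at most $3/\log|\xi|+e^{-|\xi|}$. It is also at most $1$. Thus \eqref{main est} holds with $L=\log(e-\Delta)$, and $f$ need not vanish as $t\downarrow0$.
\end{example}

\begin{remark}\label{reduction}
The operator $(1-\Delta)^{\gamma/2}$ commutes with the equation and with $L$. Multiplying $a,\sigma,\delta,f,g$ by $1_{t\le\tau}$ stops the solution at $\tau$ and changes neither $\Lambda_*$ nor the norms. In all proofs we therefore take
$$
\gamma=0,\qquad\tau=\infty .
$$
Mollification in $x$ also commutes with the equation and with $L$. By Fatou's lemma, it suffices to prove upper estimates for mollified data.
\end{remark}

\section{Linear equations without noise}\label{sec det}

Throughout this section $p,q\in(1,\infty)$ and $[\rho]_{A_q}\le K$. For $\eps\ge0$ we consider
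\begin{equation}\label{det eqn}
z_t=\cA_\eps(t)z+f,\quad z(0)=z_0,\qquad \cA_\eps(t):=\alpha^{ij}(t)D_iD_j-\eps\delta(t)L .
\end{equation}
The coefficients are still random. Let $P_{s,t}$ be the Fourier multiplier with symbol $e^{-\Gamma_{s,t}}$, and put
$$
U^\eps_{s,t}=P_{s,t}S_{\eps(\beta(t)-\beta(s))},\qquad s\le t .
$$
This is convolution with a measure of mass at most one that depends weakly continuously on $(s,t)$. So the $U^\eps_{s,t}$ form a strongly continuous family of contractions on each $H^\gamma_p$.

\begin{lemma}[Well-posedness]\label{lem wp}
Fix $\omega$ and $\gamma$. If $z_0\in H^\gamma_p$ and $f\in L_{1,loc}([0,\infty);H^\gamma_p)$, then \eqref{det eqn} has exactly one solution in $C([0,\infty);H^\gamma_p)$, namely
$$
z(t)=U^\eps_{0,t}z_0+\int_0^tU^\eps_{s,t}f(s)\,ds .
$$
\end{lemma}

\begin{proof}
We drop $\eps$ from the notation. The norm of $\cA(t):H^{\gamma}_p\to H^{\gamma-2}_p$ is locally integrable. For $h\in H^\gamma_p$ we have, in $H^{\gamma-2}_p$,
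$$
U_{s,t}h-h=\int_s^t\cA(\theta)U_{s,\theta}h\,d\theta=\int_s^tU_{\theta,t}\cA(\theta)h\,d\theta .
$$
This follows from the Fourier transform for Schwartz functions, and then by density. The first identity and Fubini's theorem show that $z$ is a solution.

If $z$ is a solution with zero data, the second identity gives, in $H_p^{\gamma-4}$,
$$
\int_0^tU_{s,t}\cA(s)z(s)\,ds-z(t)=\int_0^t\!\!\int_s^tU_{\theta,t}\cA(\theta)\cA(s)z(s)\,d\theta\, ds=\int_0^tU_{\theta,t}\cA(\theta)z(\theta)\,d\theta .
$$
Hence $z=0$.
\end{proof}

Let $\psi(s)=\inf\{t:\beta(t)>s\}$. Then $\beta(\psi(s))=s$ for $s<\beta(\infty)$, and
\begin{equation}\label{change}
\int_0^th(s)\delta(s)\,ds=\int_0^{\beta(t)}h(\psi(s))\,ds
\end{equation}
whenever $h\ge0$ or $h\delta$ is integrable. We abbreviate
$$
\pn{F}=\Big(\int_0^\infty\|F(t)\|_p^q\,\bar\rho(t)\delta(t)\,dt\Big)^{1/q},\qquad \|F\|_{\bL_r}=\big(\bE\pn{F}^r\big)^{1/r}.
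$$
H\"older's inequality and \eqref{change} give
\begin{equation}\label{holder}
\int_0^t\|F\|_p\,\delta\,ds\le\pn{F}\Big(\int_0^{\beta(t)}\rho^{1-q'}ds\Big)^{1/q'} .
\end{equation}
So if $\pn F<\infty$, or more generally if $\delta F$ is locally integrable, we may define
$$
\cR_\eps F(t)=\int_0^tU^\eps_{s,t}F(s)\delta(s)\,ds,\qquad J_\eps F=\eps L\cR_\eps F .
$$
These processes are predictable when $F$ is. Our aim is to bound $L\cR_0$. The starting point is the known maximal regularity of $L$ itself.

\begin{lemma}\label{lem mr}
There is $N_0=N_0(p,q,K)$, independent of $d$ and $\phi$, such that
$$
\int_0^\infty\Big\|L\int_0^sS_{s-\theta}F(\theta)\,d\theta\Big\|_p^q\rho(s)\,ds\le N_0^q\int_0^\infty\|F(s)\|_p^q\,\rho(s)\,ds .
$$
\end{lemma}

\begin{proof}
We use the following published results. Let $e^{-tL}$ be a strongly continuous self-adjoint semigroup on $L_2$ of a $\sigma$-finite measure space, contractive on $L_p$ for $1\le p\le\infty$, with $L$ injective. For $1<p<\infty$, $L$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $L_p$ \cite{Co}, and the inequality holds with $\rho\equiv1$ \cite{La}. The semigroup is bounded analytic, so $1_{s>0}Le^{-sL}$ is a standard operator-valued Calder\'on--Zygmund kernel. Consequently the inequality holds for $A_q$-weights, uniformly for $[\rho]_{A_q}\le K$ (\cite{RRT}; see also \cite{CF}).

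Suppose that the constants were unbounded along a sequence $(d_n,\phi_n)$. The direct sum of the corresponding semigroups, on the disjoint union of the spaces $\fR^{d_n}$, satisfies the same hypotheses. Its constant dominates all the others, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem visc}
For almost every $\omega$ and all $\eps>0$, we have $\pn{J_\eps F}\le N_0\pn{F}$.
\end{lemma}

\begin{proof}
Fix $\omega$ and assume that $F$ is mollified. Let $W'$ be a $d$-dimensional Wiener process on another probability space $\Omega'$, with expectation $\bE'$, and put
\begin{equation}\label{X}
X_t=\int_0^t(2\alpha(s))^{1/2}\,dW'_s .
\end{equation}
Then $P_{s,t}=\bE'T_{X_t}T_{-X_s}$. By \eqref{change}, $\cR_\eps F(t)=\bE'T_{X_t}V(\beta(t))$, where
$$
V(s)=\int_0^sS_{\eps(s-\theta)}\tilde F(\theta)\,d\theta,\qquad \tilde F(\theta)=1_{\theta<\beta(\infty)}T_{-X_{\psi(\theta)}}F(\psi(\theta)).
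$$
Translations are isometries of $L_p$. So Minkowski's inequality, \eqref{change}, and Lemma \ref{lem mr} for the symbol $\eps\phi$ yield
\[
\pn{J_\eps F}\le\bE'\Big(\int_0^\infty\|\eps LV\|_p^q\,\rho\,ds\Big)^{1/q}\le N_0\,\bE'\Big(\int_0^\infty\|\tilde F\|_p^q\,\rho\,ds\Big)^{1/q}=N_0\pn F .\qedhere
\]
\end{proof}

The condition on $\Lambda_*$ enters the proof of \eqref{main est} only through the next lemma.

\begin{lemma}\label{lem L2}
If $\Lambda_*\le1$, then for all $\eps\ge0$ and all predictable $F$,
$$
\bE\int_0^\infty\|L\cR_\eps F\|_2^2\,\delta\,dt\le4\,\bE\int_0^\infty\|F\|_2^2\,\delta\,dt .
$$
\end{lemma}

\begin{proof}
Fix $\xi$ with $\phi(\xi)>0$. For a predictable scalar process $G\ge0$ put
\begin{equation}\label{y}
y(t)=\int_0^te^{-\Gamma_{s,t}(\xi)}G(s)\delta(s)\,ds .
\end{equation}
We claim that
\begin{equation}\label{scalar}
\phi(\xi)^2\,\bE\int_0^\infty y^2\delta\,dt\le4\,\bE\int_0^\infty G^2\delta\,dt .
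\end{equation}
By monotone convergence we may assume $G\le n1_{\beta\le n}$, so that $y\le n^2$. From $(y^2)'=-2\alpha^{ij}\xi^i\xi^jy^2+2yG\delta$ we get
$$
y(t)^2=2\int_0^te^{-2\Gamma_{s,t}(\xi)}(yG\delta)(s)\,ds.
$$
Since $(yG\delta)(s)$ is $\rF_s$-measurable,
\begin{align*}
\bE\int_0^\infty y^2\delta\,dt&=2\int_0^\infty\bE\Big((yG\delta)(s)\,\bE\Big[\int_s^\infty e^{-2\Gamma_{s,t}(\xi)}\delta(t)\,dt\,\Big|\,\rF_s\Big]\Big)ds\\
&\le\frac2{\phi(\xi)}\,\bE\int_0^\infty yG\delta\,ds<\infty .
\end{align*}
The Cauchy--Schwarz inequality now gives \eqref{scalar}.

Take a jointly measurable version of $\hat F$ and let $G=|\hat F(\cdot,\xi)|$. The Fourier transform of $L\cR_\eps F(t)$ at $\xi$ has modulus at most $\phi(\xi)y(t)$. It remains to integrate \eqref{scalar} in $\xi$ and use Plancherel's theorem.
\end{proof}

\begin{theorem}[Sufficiency]\label{thm suff}
If $\Lambda_*\le1$ and $r\ge q$, then for all predictable $F$,
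$$
\|L\cR_0F\|_{\bL_r}\le N(p,q,r,K)\|F\|_{\bL_r}.
$$
\end{theorem}

\begin{proof}
All constants in this proof depend only on $p,q,r,K$.

\smallskip
{\bf Step 1.} We find $\vartheta\in(0,1)$ such that
\begin{equation}\label{small}
\|J_\eps F\|_{\bL_q}\le\eta\|F\|_{\bL_q},\qquad\eta:=N\eps^{1-\vartheta}.
\end{equation}
For $\vartheta$ close to $1$, define $p_1,q_1\in(1,\infty)$ and $c_1,c_2$ by
$$
\frac1p=\frac{1-\vartheta}2+\frac\vartheta{p_1},\qquad\frac1q=\frac{1-\vartheta}2+\frac\vartheta{q_1},\qquad c_1=\frac{q_1}{\vartheta q},\qquad c_2=\frac{q_1'}{\vartheta q'} ,
$$
and put $\rho_1=\rho^{c_1}$. Then $\rho_1^{1-q_1'}=(\rho^{1-q'})^{c_2}$ and $c_2(q_1-1)=c_1(q-1)$. Also $c_1,c_2\to1$ as $\vartheta\uparrow1$. By the reverse H\"older inequality for the Muckenhoupt weights $\rho$ and $\rho^{1-q'}$ \cite[Section 7.2]{Gr}, we can fix $\vartheta=\vartheta(p,q,K)$ so that
$$
\langle\rho_1\rangle_I\langle\rho_1^{1-q_1'}\rangle_I^{q_1-1}\le N\big(\langle\rho\rangle_I\langle\rho^{1-q'}\rangle_I^{q-1}\big)^{c_1}\le NK^{c_1}
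$$
for all $I$. Thus $[\rho_1]_{A_{q_1}}\le N$.

Let $\mu$ be the $\sigma$-finite measure $\delta\,dt\,dP$ on $\cP$. By Lemma \ref{lem visc}, $J_\eps$ has norm at most $N$ on $L_{q_1}(\rho_1(\beta)\mu;L_{p_1})$. By Lemma \ref{lem L2}, it has norm at most $2\eps$ on $L_2(\mu;L_2)$. Since $\rho=\rho_1^{\vartheta q/q_1}$, complex interpolation with change of measure \cite[1.18.4--1.18.5]{Tr} gives
$$
\big[L_2(\mu;L_2),\,L_{q_1}(\rho_1(\beta)\mu;L_{p_1})\big]_\vartheta=L_q(\bar\rho\mu;L_p)
$$
with equal norms. This proves \eqref{small}.

\smallskip
{\bf Step 2.} We show that for $r>q$,
\begin{equation}\label{small r}
\|J_\eps F\|^r_{\bL_r}\le N\eta^q\|F\|^r_{\bL_r}.
\end{equation}
Let $\|F\|_{\bL_r}<\infty$. The process $Y_t=\pn{F1_{(0,t]}}$ is continuous, nondecreasing and adapted. For $n\in\mathbb Z$ put
$$
F_n(t)=F(t)1_{\{2^{n-1}<Y_t\le2^n\}},\qquad b_n=\pn{J_\eps F_n}.
$$
Each $F_n$ is predictable, $\pn{F_n}\le2^n1_{\{Y_\infty>2^{n-1}\}}$, and $\sum_nF_n$ converges to $F$ in $\pn{\cdot}$ a.s. Lemma \ref{lem visc} and \eqref{small} give
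$$
\pn{J_\eps F}\le\sum_nb_n,\qquad b_n\le N_02^n,\qquad\bE b_n^q\le\eta^q2^{nq}P(Y_\infty>2^{n-1}).
$$
Put $B=\sum_n2^{n(r-q)}b_n^q$. For any integer $m$, H\"older's inequality applied to the terms with $n>m$ gives
$$
\sum_nb_n\le N_02^{m+1}+NB^{1/q}2^{-m(r-q)/q}.
$$
Choosing $2^m$ comparable to $B^{1/r}$, we find $(\sum_nb_n)^r\le NB$. Finally,
$$
\bE B\le\eta^q\sum_n2^{nr}P(Y_\infty>2^{n-1})\le N\eta^q\,\bE Y_\infty^r,
$$
and \eqref{small r} follows.

\smallskip
{\bf Step 3.} By Steps 1 and 2, we can fix $\eps=\eps(p,q,r,K)>0$ so that $\|J_\eps F\|_{\bL_r}\le\frac12\|F\|_{\bL_r}$ for all predictable $F$. Let $F$ be the mollification of a process of finite norm, so that $\|LF\|_{\bL_r}<\infty$. The function $z=\cR_0F$ satisfies
$$
z_t=\cA_\eps z+\delta\,(F+\eps Lz).
$$
By Lemma \ref{lem wp}, $z=\cR_\eps(F+\eps Lz)$. Put $H_n=1_{\beta\le n}Lz$. Since $\beta$ is nondecreasing and $\cR_\eps$ integrates only over the past,
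$$
H_n=1_{\beta\le n}\,J_\eps(\eps^{-1}F+H_n).
$$
By \eqref{holder} applied to $LF$,
$$
\pn{H_n}\le\pn{LF}\Big(\int_0^n\rho^{1-q'}ds\Big)^{1/q'}\Big(\int_0^n\rho\,ds\Big)^{1/q},
$$
so $\|H_n\|_{\bL_r}$ is finite. We may therefore absorb the last term in
$$
\|H_n\|_{\bL_r}\le\tfrac1{2\eps}\|F\|_{\bL_r}+\tfrac12\|H_n\|_{\bL_r}.
$$
Letting $n\to\infty$ gives $\|Lz\|_{\bL_r}\le\eps^{-1}\|F\|_{\bL_r}$.
\end{proof}

\begin{theorem}[Necessity]\label{thm nec}
Let $r,C\in(0,\infty)$. If $\|L\cR_0F\|_{\bL_r}\le C\|F\|_{\bL_r}$ for all predictable $F$, then $\Lambda_*\le N(q,r,K)\,C$.
\end{theorem}

\begin{proof}
Fix $\xi$ with $\phi(\xi)>0$.

\smallskip
{\bf Step 1.} We first restrict the estimate to the frequency $\xi$. Take a Schwartz function $\chi$ with $\|\chi\|_p=1$ and $\hat\chi$ compactly supported, and put $\chi_R(x)=R^{-d/p}e^{i\xi\cdot x}\chi(x/R)$. For each finite complex measure $\pi$,
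$$
\|\pi*\chi_R-\hat\pi(\xi)\chi_R\|_p\le\int\|\chi(\cdot-x/R)-\chi\|_p\,|\pi|(dx)\to0\quad\text{as }R\to\infty .
$$
Let $\zeta$ be a Schwartz function with $\hat\zeta=1$ near $\xi$. Then $L\zeta\in L_1$, and $L\chi_R=(L\zeta)*\chi_R$ for large $R$. Hence
$$
\|LP_{s,t}\chi_R-\phi(\xi)e^{-\Gamma_{s,t}(\xi)}\chi_R\|_p\to0,
$$
and these norms are bounded uniformly in $\omega,s,t$ and large $R$.

Let $G\ge0$ be a predictable scalar process with $\|G\|_{\bL_r}<\infty$, where for scalars the modulus replaces $\|\cdot\|_p$. Apply the hypothesis to $F=G\chi_R$. Dominated convergence in $s$ and Fatou's lemma give, for $y$ as in \eqref{y},
\begin{equation}\label{one freq}
\phi(\xi)\|y\|_{\bL_r}\le C\|G\|_{\bL_r}.
\end{equation}

\smallskip
{\bf Step 2.} For a stopping time $\nu$ and $\ell>0$, let
$$
\nu^\ell=\inf\{t\ge\nu:\beta(t)\ge\beta(\nu)+\ell\},\qquad Z=1_{\{\nu^{2\ell}<\infty\}}\exp(-\Gamma_{\nu,\nu^{2\ell}}(\xi)).
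$$
Let $E\in\rF_\nu$ with $E\subset\{\nu<\infty\}$. Put $I=[\beta(\nu),\beta(\nu)+2\ell]$, let $I_+$ be its right half, and write $\rho(I)=\int_I\rho\,ds$. Take
$$
G=1_E\,\rho(I)^{-1/q}\,1_{(\nu,\nu^\ell]}.
$$
Then $\pn G\le1_E$, and $y(t)\ge1_E\,\rho(I)^{-1/q}\ell Z$ for $\nu^\ell\le t\le\nu^{2\ell}$. The $A_q$-condition gives $\rho(I)\le2^qK\rho(I_+)$, so $\pn y\ge1_E\,\ell Z/(2K^{1/q})$. As $E$ is arbitrary, \eqref{one freq} implies
$$
\bE[Z^r\,|\,\rF_\nu]\le\Big(\frac{2K^{1/q}C}{\ell\,\phi(\xi)}\Big)^r .
$$
Choose $\ell=N(q,r,K)\,C/\phi(\xi)$ so that the right side equals $2^{-\max(r,1)}$. Then $\bE[Z\,|\,\rF_\nu]\le1/2$ for every $\nu$. This follows from Jensen's inequality if $r\ge1$, and from $Z\le Z^r$ if $r<1$.

Given $t\geq0$, let $\nu_0=t$ and $\nu_{n+1}=(\nu_n)^{2\ell}$. Then $\nu_n\to\infty$, and successive conditioning gives
$$
\bE\Big[\int_t^\infty e^{-\Gamma_{t,s}(\xi)}\delta(s)\,ds\,\Big|\,\rF_t\Big]\le2\ell\sum_{n\ge0}\bE\big[1_{\{\nu_n<\infty\}}e^{-\Gamma_{t,\nu_n}(\xi)}\,\big|\,\rF_t\big]\le2\ell\sum_{n\ge0}2^{-n}=4\ell .
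$$
Multiplying by $\phi(\xi)$ finishes the proof.
\end{proof}

\section{Stochastic equations with additive noise}\label{sec add}

Here we assume (a) or (b) of Assumption \ref{as exp}, and for $\eps\in\{0,1\}$ we consider
\begin{equation}\label{add eqn}
dv=\cA_\eps(t)v\,dt+g^k\,dw^k_t,\qquad v(0)=0 .
\end{equation}
Nothing in this section involves $\Lambda_*$.

The process $M(t)=\int_0^tg^k\,dw^k_s$ is continuous in $L_p$. The Burkholder--Davis--Gundy inequality in $L_p$ (see \cite{NVW07}) states that, for $p,r\ge2$,
\begin{equation}\label{bdg}
\bE\sup_t\|M(t)\|_p^r\le N(p,r)\,\bE\Big(\int_0^\infty\|g\|_p^2\,dt\Big)^{r/2}.
\end{equation}
A process $v$ solves \eqref{add eqn} exactly when $v-M$ solves \eqref{det eqn} with $z_0=0$ and $f=\cA_\eps M$. By Lemma \ref{lem wp}, there is at most one solution, which we denote by $\cT_\eps g$. If $g$ is smooth, the solution exists and is continuous in every $H^n_p$.

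We now regard $X$ from \eqref{X} as a process on $\Omega\times\Omega'$, with the augmented product filtration.

\begin{lemma}\label{lem rep}
\begin{enumerate}[(i)]
\item Let $g$ be smooth, and let $\tilde v$ be the solution on $\Omega\times\Omega'$ of
$$
d\tilde v=-\eps\delta L\tilde v\,dt+T_{-X_t}g^k\,dw^k_t,\qquad\tilde v(0)=0 .
$$
Then $\cT_\eps g(t)=\bE'T_{X_t}\tilde v(t)$ in $H^2_p$ for all $t$ (a.s.).
\item The solution $\cT_0g$ exists for every admissible $g$, and \eqref{bdg} holds with $\cT_0g$ in place of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After stopping at $\rF_t$-stopping times, we may assume that
$$
\int_0^\infty\big(|\alpha|+\delta+\|g\|^2_{H^4_p(l_2)}\big)dt
$$
is bounded by a constant. Then \eqref{bdg} in $H^4_p$ and Lemma \ref{lem wp} give $\bE\bE'\sup_t\|\tilde v\|^2_{H^2_p}<\infty$. Since $w$ and $W'$ are independent, the It\^o--Wentzell formula \cite[Theorem 1.1]{Kr11} shows that $\zeta=T_X\tilde v$ satisfies
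$$
d\zeta=\cA_\eps\zeta\,dt+g^k\,dw^k_t+\big((2\alpha)^{1/2}\big)^{ij}\zeta_{x^i}\,dW'^j_t .
$$
Test this identity and apply $\bE'$. The last integral is square integrable, and its $\bE'$-mean vanishes. This is clear for simple integrands and follows in general from the It\^o isometry. The coefficients and $g$ do not depend on $\omega'$, and $\bE'\zeta$ is continuous in $H_p^2$ by dominated convergence. So $\bE'\zeta$ solves \eqref{add eqn}, and uniqueness gives (i).

(ii) For smooth $g$, part (i) gives
$$
\sup_t\|\cT_0g(t)\|_p\le\bE'\sup_t\Big\|\int_0^tT_{-X_s}g^k\,dw^k_s\Big\|_p .
$$
The estimate follows from Jensen's inequality and \eqref{bdg} on $\Omega\times\Omega'$. For general $g$, stop when $\int_0^t\|g\|_p^2\,ds$ reaches $n$, and mollify. The corresponding solutions form a Cauchy sequence for the norm $(\bE\sup_t\|\cdot\|_p^r)^{1/r}$, and the limit solves the equation with the stopped $g$. By uniqueness these limits are consistent in $n$. We conclude by letting $n\to\infty$.
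\end{proof}

The stochastic counterpart of Lemma \ref{lem mr} is also a consequence of known results.

\begin{lemma}\label{lem smr}
Let $r\in(1,\infty)$, let $B^k$ be independent Wiener processes relative to some filtration, and let $G$ be progressively measurable with values in $L_p(l_2)$. Then, with $N=N(p,q,r,K)$,
$$
\bE\Big(\int_0^\infty\Big\|L^{1/2}\!\int_0^sS_{s-\theta}G^k(\theta)\,dB^k_\theta\Big\|_p^q\rho(s)\,ds\Big)^{r/q}\le N\,\bE\Big(\int_0^\infty\|G\|_p^q\,\rho\,ds\Big)^{r/q}.
$$
\end{lemma}

\begin{proof}
For $r=q$ and $\rho\equiv1$ this is \cite[Theorem 1.1]{NVW12}. That theorem applies to any operator with a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $L_p$, provided $p\ge2$, $q>2$ or $p=q=2$. By \cite[Theorems 1.2 and 1.3]{LV}, the inequality extends to $\rho\in A_{q/2}$ for $q>2$, with a constant controlled by $[\rho]_{A_{q/2}}$.

For other $r$, it suffices to treat smooth step processes $G$, with $s$ restricted to $(0,T)$ on the left. The left side is then the $r$-th moment of the norm of a single stochastic integral $\int\Phi_G\,dB$ in the space $L_q((0,T),\rho\,ds;L_p)$, where
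$$
\Phi_G(\theta)(s)=1_{\theta<s}L^{1/2}S_{s-\theta}G(\theta).
$$
By the It\^o isomorphism in UMD spaces \cite{NVW07}, this moment is comparable to $\bE\|\Phi_G\|^r_{\rm rad}$. Here $\|\cdot\|_{\rm rad}$ is the Gaussian radonifying norm, computed for each fixed $\omega$, and the constants depend only on $p,q,r$. The case $r=q$ with nonrandom $G$ shows that $\|\Phi_G\|_{\rm rad}\le N(\int\|G\|_p^q\,\rho\,ds)^{1/q}$. Applying this for each $\omega$ proves the inequality for every $r$ and every filtration.

The direct sum argument of Lemma \ref{lem mr} shows that $N$ is independent of $d$ and $\phi$.
\end{proof}

\begin{lemma}\label{lem noise}
If $g$ is smooth and $r\in(1,\infty)$, then
$$
\|L\cT_1g\|_{\bL_r}\le N(p,q,r,K)\,\|L^{1/2}g\|_{\bH^0_{p,q,r}(\infty,\bar\rho\delta^{1-q/2})}.
$$
\end{lemma}

\begin{proof}
Assume that the right side is finite. By Lemma \ref{lem rep}(i), $\pn{L\cT_1g}\le\bE'\pn{L\tilde v}$, and the right side is unchanged when $g$ is translated. So it is enough to treat the case $\alpha=0$, that is,
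$$
dv=-\delta Lv\,dt+g^k\,dw^k_t .
$$

\smallskip
{\bf Step 1.} Suppose that $L^{1/2}g=0$ a.e.\ on $\{\delta=0\}$. This is automatic if $q>2$. It suffices to estimate $Lv$ on each interval $(0,T)$. We may therefore set $g=0$ and $\delta=1$ after time $T$, and then $\beta(\infty)=\infty$. Put
$$
G=1_{\delta>0}\,\delta^{-1/2}L^{1/2}g,\qquad B^k_s=\int_0^{\psi(s)}\sqrt\delta\,dw^k_t .
$$
The processes $\int_0^t\sqrt\delta\,dw^k$ and $\int_0^tL^{1/2}g^k\,dw^k$ are constant on the intervals where $\beta$ is constant. By L\'evy's characterization and the time change formula \cite[Ch.~V, \S1]{RY}, the $B^k$ are independent $\rF_{\psi(s)}$-Wiener processes, and
$$
\int_0^{\beta(t)}G^k(\psi(s))\,dB^k_s=\int_0^tL^{1/2}g^k\,dw^k_s .
$$

By \eqref{change}, $G\circ\psi$ is locally square integrable in each $H^n_p(l_2)$. So the process
$$
V(s)=\int_0^sS_{s-\theta}G^k(\psi(\theta))\,dB^k_\theta
$$
has a continuous version, which satisfies $dV=-LV\,ds+G^k(\psi(s))\,dB^k_s$. Consequently
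$$
V(\beta(t))=-\int_0^t\delta(s)LV(\beta(s))\,ds+\int_0^tL^{1/2}g^k\,dw^k_s .
$$
The process $L^{1/2}v$ solves the same equation, so $V(\beta(t))=L^{1/2}v(t)$ by Lemma \ref{lem wp}. Using \eqref{change} again,
$$
\pn{Lv}^q=\int_0^\infty\|L^{1/2}V\|_p^q\,\rho\,ds,\qquad
\int_0^\infty\|G\circ\psi\|_p^q\,\rho\,ds=\int_0^\infty\|L^{1/2}g\|_p^q\,\bar\rho\,\delta^{1-q/2}dt .
$$
Lemma \ref{lem smr} now gives the estimate.

\smallskip
{\bf Step 2.} In the remaining case $p=q=2$ and $\rho\equiv1$, and the right side does not involve $\delta$. Let $v_n$ be the solution with $\delta_n=\delta+1/n$ in place of $\delta$. Then
$$
(v-v_n)_t=-\delta_nL(v-v_n)+n^{-1}Lv,
$$
so $\|L(v-v_n)(t)\|_2\le n^{-1}\int_0^t\|L^2v\|_2\,ds\to0$. Apply Step 1 to $v_n$, and use $\delta\le\delta_n$ and Fatou's lemma.
\end{proof}

\section{Proofs of Theorem \ref{main thm} and Corollary \ref{cor}}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
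Recall from Remark \ref{reduction} that $\gamma=0$ and $\tau=\infty$.

\smallskip
{\bf Step 1} (Removal of $\sigma$). Let $x^i_t=\int_0^t\sigma^{ik}\,dw^k_s$. The It\^o--Wentzell formula \cite[Theorem 1.1]{Kr11} applies, because solutions are locally bounded in $L_p$ and $a$, $|\sigma|^2$ are locally integrable. It shows that $u$ solves \eqref{main eqn} if and only if $v=T_{-x_t}u$ solves
$$
dv=(\alpha^{ij}v_{x^ix^j}+T_{-x_t}\bar f)\,dt+T_{-x_t}g^k\,dw^k_t,\qquad v(0)=u_0 .
$$
Translations preserve continuity in $L_p$ and all the norms in the theorem. So we may assume that $\sigma=0$, $a=\alpha$ and $\bar f=f$.

Assertion (iii) is now Theorem \ref{thm nec} with $f=\delta F$. By Lemmas \ref{lem wp} and \ref{lem rep}, the unique solution is
$$
u(t)=P_{0,t}u_0+\int_0^tP_{s,t}f(s)\,ds+\cT_0g(t),
$$
and \eqref{sup est} holds for $r\ge2$. In case (c), the terms containing $g$ are absent here and below.

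\smallskip
{\bf Step 2} (Estimate \eqref{main est} for $r\ge q$). Replacing $\phi$ by $\phi/\Lambda$ reduces the claim to $\Lambda=1$. We may assume that the data are smooth and that the right side is finite. Then $f=0$ a.e.\ on $\{\delta=0\}$. So $f=\delta F$ with $F=1_{\delta>0}f/\delta$, and $\|F\|_{\bL_r}$ equals the norm of $f$ in \eqref{main est}.

The solution of the equation with unit viscosity,
$$
d\bar u=(\cA_1\bar u+f)\,dt+g^k\,dw^k_t,\qquad\bar u(0)=u_0,
$$
is $\bar u=U^1_{0,\cdot}u_0+\cR_1F+\cT_1g$. Since $P_{0,t}$ is a contraction, \eqref{change} gives $\pn{LU^1_{0,\cdot}u_0}\le[u_0]_1$. Lemmas \ref{lem visc} and \ref{lem noise} handle the other two terms. Hence $\|L\bar u\|_{\bL_r}$ is bounded by the right side of \eqref{main est}.

The difference $z=u-\bar u$ satisfies $z_t=\cA_0z+\delta L\bar u$ and $z(0)=0$. Thus $z=\cR_0L\bar u$, and Theorem \ref{thm suff} gives
$$
\|Lu\|_{\bL_r}\le\|L\bar u\|_{\bL_r}+\|L\cR_0L\bar u\|_{\bL_r}\le N\|L\bar u\|_{\bL_r}.
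$$

\smallskip
{\bf Step 3} (Small $r$). We use Lenglart's argument \cite{Le}. Both \eqref{sup est} and \eqref{main est} can be written as $\bE Z^r\le N\bE Y_\infty^r$. Here $Z$ is the pathwise norm of the solution, and $Y_t$ is the sum of the three pathwise norms of the data, with $f$ and $g$ restricted to $(0,t)$. The estimates are known for $r=r_0$, where $r_0=2$ and $r_0=q$ respectively.

Let $r<r_0$ and $\bE Y_\infty^r<\infty$. Then $Y$ is continuous, nondecreasing and adapted. For $h>0$, multiply $u_0$ by $1_{\{Y_0\le h\}}$ and $f,g$ by $1_{\{Y_t\le h\}}$. The new data have pathwise norm at most $Y_\infty\wedge h$. By pathwise uniqueness, the new solution equals $u$ a.s.\ on $\{Y_\infty\le h\}$. Therefore
$$
P(Z>h)\le P(Y_\infty>h)+Nh^{-r_0}\,\bE(Y_\infty\wedge h)^{r_0}.
$$
Integrating against $rh^{r-1}dh$ gives $\bE Z^r\le N\bE Y_\infty^r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
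Again let $\tau=\infty$. If $\delta\le\Lambda\lambda$ a.e., then $|\xi|^2\delta(s)\le\Lambda\,\partial_s\Gamma_{t,s}(\xi)$, and integration gives $\Lambda_*\le\Lambda$.

Conversely, let $\Lambda_*<\infty$. By Fubini's theorem, almost every $t$ is almost surely a Lebesgue point of $\alpha$ and $\delta$. For such $t$ and $|\xi|=1$, the substitution $s=t+h/R^2$ shows that a.s.
$$
\liminf_{R\to\infty}R^2\int_t^\infty e^{-R^2\Gamma_{t,s}(\xi)}\delta(s)\,ds\ge\delta(t)\int_0^\infty e^{-h\alpha^{ij}(t)\xi^i\xi^j}dh .
$$
The right side is $\rF_t$-measurable. So the conditional Fatou lemma gives $\delta(t)\le\Lambda_*\alpha^{ij}(t)\xi^i\xi^j$ a.s. Letting $\xi$ run through a countable dense subset of the unit sphere, we obtain $\delta\le\Lambda_*\lambda$ a.e.

The process $\lambda$ is predictable and $0\le\lambda\le\alpha^{11}$, so $\delta=\lambda$ satisfies Assumption \ref{as coef}. The vector of Riesz transforms is bounded on $L_p$ with a constant depending only on $p$ \cite{St}. By the Marcinkiewicz--Zygmund theorem, the same is true for Hilbert space valued functions. Using this bound twice gives $\|u_{xx}\|_p\le N(p)\|\Delta u\|_p$, and its adjoint gives $\|(-\Delta)^{1/2}g\|_p\le N(p)\|g_x\|_p$. The remaining assertions now follow from \eqref{main est}.
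\end{proof}

\end{document}
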